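\documentclass[11pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand\g{\mathfrak g}
\newcommand\C{\mathbb C}
\newcommand\R{\mathbb R}
\newcommand\Z{\mathbb Z}
\newcommand\nat{\mathbb N}
\newcommand\DD{\mathbb D}
\newcommand\HH{\mathcal H}
\newcommand\OO{\mathcal O}
\newcommand\BB{\mathcal B}
\newcommand\D{\Delta}
\newcommand\al{\alpha}
\newcommand\be{\beta}
\newcommand\e{\epsilon}
\newcommand\ka{\kappa}
\newcommand\vac{\mathbf 1}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Ann}{Ann}

\begin{document}
\title[Unitary modules descend to the simple quotient]{Unitary modules over a conformal vertex algebra descend to its simple quotient}
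\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the maximal ideal of a conformal vertex algebra acts by zero in every unitary positive energy module, twisted or not. This was conjectured by Kac, M\"oseneder Frajria and Papi. We deduce it from an estimate of the modes of a field, in any unitary module, by the two-point function of this field in the vacuum, with a constant that depends neither on the algebra nor on the module. It also follows that the structure constants of unitary vertex algebras are bounded in terms of the conformal weights alone, and that the unitary vertex algebras with bounded central charge and graded dimensions form a compact family.
\end{abstract}
\maketitle

\section{Introduction}
The state space of a unitary two-dimensional conformal field theory is built from unitary modules over its chiral algebra, which is a simple vertex algebra. In practice one starts instead from a universal vertex algebra $V$, given by generators and $\lambda$-brackets. At the most interesting values of the parameters $V$ has a non-zero maximal ideal $I$. The fields of $I$ have zero correlation functions in the vacuum, yet they act non-trivially in most $V$-modules. Can they do so in a unitary one?

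For the classical examples the negative answer is a by-product of classification. Unitary highest weight modules over an affine Lie algebra are integrable, hence are modules over the simple affine vertex algebra \cite{FZ}. For the Virasoro algebra one uses the theorem of Gomes \cite{Go} when $c=0$, and that of Friedan, Qiu and Shenker \cite{FQS} when $0<c<1$.

The next family to be studied was that of the minimal quantum affine $W$-algebras $W^k_{\min}(\g)$. Kac, M\"oseneder Frajria and Papi found their unitary levels in \cite{KMP1} and conjectured that their unitary highest weight modules descend to the simple quotient. This is the main theorem of their paper \cite{AKMP} with Adamovi\'c; for the Ramond sector see \cite{KMP2}. The proof classifies the irreducible highest weight modules over the corresponding simple affine vertex algebras and applies quantum Hamiltonian reduction.

Two conjectures on arbitrary conformal vertex algebras were put forward in the Introduction of \cite{KMP1}. The first says that the invariant Hermitian form on $V$ is positive semidefinite as soon as $V$ has a unitary module. It was recently proved in \cite{KMP3}. The second concerns the radical of this form, on which the first gives no information: it says that every unitary $V$-module descends to $V/I$.

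In the present paper we prove the second conjecture (Theorem \ref{descent}). No finite generation is assumed, and twisted modules are allowed. In particular the result applies to all quantum affine $W$-algebras of basic Lie superalgebras at non-critical level (Corollary \ref{W}). It is the degenerate case of the following inequality (Theorem \ref{universal}). Let $u$ be an even quasiprimary field of conformal weight $d\in\nat$ with integer modes, and let $\|u\|^2$ be the coefficient of its two-point function in the vacuum. Then, for an $L_0$-eigenvector $\xi$ with eigenvalue at most $E$ in any unitary module,
\begin{equation}\label{main}
\|u_m\xi\|\le K(d,E)\,(1+|m|)^{d-1/2}\,\|u\|\,\|\xi\|,\qquad m\in\Z,
\end{equation}
where $K(d,E)$ depends only on $d$ and $E$. In the final section we apply \eqref{main} to the adjoint module. We obtain a bound for the structure constants of all unitary vertex algebras, independent of the central charge (Theorem \ref{ope}), and a compactness theorem (Corollary \ref{compact}).

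The idea of the proof is that, on a short arc of the circle, a state of bounded energy is close to the vacuum. The comparison has to be made on bounded local observables, and Sections \ref{S3} and \ref{S4} serve only to construct them.

Several of the techniques come from elsewhere. The separation of low and high conformal weights in Section \ref{S3} is modeled on an argument of Hartman, Keller and Stoica \cite{HKS}, and its use for four-point functions was suggested by the ``pillow'' of \cite{MSZ}. Section \ref{S4} uses the multiple reflection method \cite{GJ}, and the passage from global to local energy bounds found by Carpi, Tanimoto and Weiner \cite{CTW}. Lemma \ref{flow}(1) is a special case of the bounds of Henriques and Tener for annuli; for the adjoint module of a simple unitary vertex algebra, they relate bounded local operators to energy bounds in \cite{HT}. In Section \ref{S5} we use an estimate of Buchholz \cite{Bu} and a quantitative form of the Reeh--Schlieder argument.

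Throughout, $\nat$ and $\Z_+$ are the sets of positive and of non-negative integers, $\DD$ is the open unit disc, and Hermitian forms are linear in the second argument.

\section{Setup}
\subsection{Conformal vertex algebras and unitary modules}\label{S21}
A {\it conformal vertex algebra} is a vertex superalgebra $V$ over $\C$ with a conformal vector $L$, of central charge $c$, such that
$$V=\bigoplus_{n\in\frac12\Z_+}V_n,\qquad \dim V_n<\infty,\qquad V_0=\C\vac .$$
For $a$ of conformal weight $\D_a$ we write $Y(a,z)=\sum_m a_mz^{-m-\D_a}$, and we extend $a\mapsto a_m$ linearly. Ideals are graded, so $V$ has a unique maximal ideal $I$, and $I\cap V_0=0$.

Let $\phi$ be a conjugate linear involution of $V$ fixing $L$. As in \cite{KMP}, put $g(a)=e^{-\pi i(\D_a+p(a)/2)}\phi(a)$, where $p(a)\in\{0,1\}$ is the parity. Let $\sigma$ be an automorphism of $V$ which fixes $L$, commutes with $\phi$, and is diagonalizable with eigenvalues of modulus one. The identity gives the Neveu--Schwarz sector and the parity automorphism gives the Ramond sector.

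\begin{definition}
A {\it unitary module} is a non-zero $\sigma$-twisted $V$-module $M$ on which $L_0$ is diagonalizable, with real eigenvalues bounded below, endowed with a positive definite Hermitian form such that
\begin{equation}\label{adj}
(a_m)^*=\big(e^{L_1}g(a)\big)_{-m},\qquad a\in V.
\end{equation}
The algebra $V$ is {\it unitary} if it is a unitary module over itself, with $\|\vac\|=1$.
\end{definition}

Thus positive energy, in the sense of \cite{AKMP}, is part of the definition. The eigenspaces $M_E$ of $L_0$ may be infinite-dimensional; we call $E$ the {\it energy}. One has $c\ge0$. From $\|L_{-1}\xi\|^2=\|L_1\xi\|^2+2E\|\xi\|^2$, $\xi\in M_E$, it follows that all energies are non-negative and, by induction, that
\begin{equation}\label{L1}
\|L_{\pm1}\xi\|\le (E+1)\|\xi\|,\qquad \xi\in M_E .
\end{equation}
The set $\Ann M=\{a\in V\mid Y(a,z)M=0\}$ is a proper $\sigma$-stable ideal. It is $\phi$-stable by \eqref{adj} and induction on the conformal weight.

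Let $V^+$ be the subalgebra spanned by the even $\sigma$-fixed vectors of integer conformal weight. For $u\in V_d^+$ with $d\in\nat$ and $L_1u=0$, define the number $\|u\|^2$ by
$$g(u)_{(2d-1)}u=\|u\|^2\vac .$$
If $\xi$ is a unit $L_0$-eigenvector of energy at most $E$ and $m>E$, the commutator formula gives
\begin{equation}\label{poly}
\|u_{-m}\xi\|^2=\sum_{j=0}^{2d-1}\binom{m+d-1}{j}\big(\xi,(g(u)_{(j)}u)_0\,\xi\big).
\end{equation}
This is a polynomial in $m$ of degree at most $2d-1$, in which $m^{2d-1}$ has coefficient $\|u\|^2/(2d-1)!$. Hence $\|u\|^2\ge0$; this observation is \cite[Lemma 3.1]{KMP3}. If $V$ has a normalized invariant Hermitian form, then $\|u\|^2$ is its value on $u$ \cite{KMP}.

From here to the end of Section \ref{S4} we assume that
\begin{equation}\label{standing}
V=V^+,\qquad \Ann M=0,\qquad M\text{ is generated by an $L_0$-eigenvector }\xi_0 .
\end{equation}
Then $M$ is spanned by the vectors $a_m\xi_0$, and $Y(a,z)\xi_0=0$ implies $a=0$ \cite[\S4.5]{LL}. We denote by $\HH$ the Hilbert completion of $M$, by $P_E$ the spectral projection of $L_0$ for $(-\infty,E]$, and by $\HH^\infty$ the Fr\'echet space of smooth vectors of $L_0$.

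\subsection{Charts and correlation functions}
We recall some standard facts from \cite{FHL}, \cite{Hu} and \cite[Chapter 6]{FB}. A {\it chart} is a germ at $0$ of a holomorphic function $\al(\zeta)$ with $\al'(0)\ne0$; its {\it center} is $\al(0)$. The charts $F$ with center $0$ form a group under composition. It acts on $V$ by operators $R(F)$, the vector field $\zeta^{n+1}\partial_\zeta$ acting by $L_n$ for $n\ge 0$. For instance $R(\lambda\zeta)=\lambda^{L_0}$. The charts with $F'(0)>0$ act in the same way on $M$. Put
$$\al[a]=Y\big(R(\al-\al(0))a,\ \al(0)\big).$$
Huang's formula, an identity of formal Laurent series in the center of $\al$, reads
\begin{equation}\label{huang}
R(F)\,\al[a]\,R(F)^{-1}=(F\circ\al)[a].
\end{equation}

If the $a_i$ are homogeneous and $\xi\in M_E$, then each component of $Y(a_1,z_1)\cdots Y(a_k,z_k)\xi$ is the expansion of a homogeneous rational function, which does not depend on the order of the factors. Its only poles lie on $z_i=z_j$, with order at most $\D_{a_i}+\D_{a_j}$, and on $z_i=0$, with order at most $\D_{a_i}+E$. This defines $\al_1[a_1]\cdots\al_k[a_k]\xi\in\prod_EM_E$ for charts with distinct non-zero centers. Its pairings with vectors of $M$ are the {\it correlation functions}.

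Let $\be_1,\dots,\be_k$ be charts with distinct centers, and let $w_l\in V_l$ be the components of $\be_1[a_1]\cdots\be_k[a_k]\vac$. By associativity and \eqref{huang}, inside any correlation function one has the Taylor expansion
\begin{equation}\label{assoc}
(\al\circ y\be_1)[a_1]\cdots(\al\circ y\be_k)[a_k]=\sum_{l\ge0}y^l\,\al[w_l].
\end{equation}

Set $\bar\al(\zeta)=\overline{\al(\bar\zeta)}$ and $\al^*=1/\bar\al$. Then \eqref{adj} says that the adjoint of $\al[a]$ is $\al^*[\phi a]$.

\begin{lemma}\label{hilb}
Let $\Xi=\al_1[a_1]\cdots\al_k[a_k]\xi$, where $\xi\in M$ and the centers are distinct points of $\DD\setminus\{0\}$.
\begin{enumerate}
\item $\Xi\in\HH$. If $\Xi'=\be_1[b_1]\cdots\be_l[b_l]\eta$ is another such vector, then
$$(\Xi',\Xi)=\big(\eta,\ \be_1^*[\phi b_1]\cdots\be_l^*[\phi b_l]\,\al_1[a_1]\cdots\al_k[a_k]\xi\big).$$
\item Let $F:\DD\to\DD$ be univalent, with $F(0)=0$ and $F'(0)>0$. If $R(F)$ is bounded, then
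$R(F)\Xi=(F\circ\al_1)[a_1]\cdots(F\circ\al_k)[a_k]R(F)\xi$.
\end{enumerate}
\end{lemma}
\begin{proof}
We may assume that $\xi\in M_E$. Replace every $\al_i$ by $y\al_i$. This multiplies the component $\Xi_{E+j}$ by $y^j$. The right hand side of (1) becomes a rational function of $y$ without poles in $0<|y|\le1$, and its Laurent series at $0$ is $\sum_jy^j(\Xi'_{E+j},\Xi_{E+j})$. So this series converges to it at $y=1$, which proves (1). After pairing with a vector of $M$, both sides of (2) are holomorphic in a neighborhood of $0<|y|\le1$, and they have the same Laurent series by \eqref{huang}.
\end{proof}

\subsection{Diffeomorphisms of the circle}\label{S23}
For a smooth function $v=\sum_n\hat v_ne^{in\theta}$ on $\R/2\pi\Z$ put $L(v)=\sum_n\hat v_nL_n$. We use the following results of \cite{GW,TL}; see also \cite[\S3.2]{CKLW} and \cite{FH}.

The operators $L(v)$ are continuous on $\HH^\infty$. If $v$ is real, then $L(v)$ is essentially self-adjoint there, and $e^{itL(v)}$ restricts to a smooth one-parameter group of continuous operators on $\HH^\infty$. There is a projective unitary representation $U$ of the group of orientation preserving diffeomorphisms of the circle, in which the flow of $v\,\partial_\theta$ acts by $e^{itL(v)}$.

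For $v>0$ put $\ell=\frac1{2\pi}\int_0^{2\pi}v^{-1}$ and $\gamma(\theta)=\ell^{-1}\int_0^\theta v^{-1}$. The diffeomorphism $\gamma$ carries $v\,\partial_\theta$ to $\ell^{-1}\partial_\theta$, and the transformation law of the Virasoro field gives
\begin{equation}\label{straight}
U(\gamma)\big(L(v)+r(v)\big)U(\gamma)^*=\frac{L_0}{\ell},\qquad
r(v)=\frac c{24}\Big(\frac1{2\pi}\int_0^{2\pi}\frac{v'^2}{v}+\frac1\ell-\hat v_0\Big).
\end{equation}
Since $L_0\ge0$ and $1/\ell\le\hat v_0$, one obtains the inequality of Fewster and Hollands \cite{FH}:
\begin{equation}\label{qei}
L(v)\ge-\frac c{48\pi}\int_0^{2\pi}\frac{v'^2}{v}.
\end{equation}

\subsection{A technical result}
For $0<\ka<1/4$ put
$$\Phi(z)=z(1-z^2)^{-\ka},\qquad p(z)=\frac{\Phi(z)}{z\Phi'(z)}=\frac{1-z^2}{1-(1-2\ka)z^2}.$$
On the unit circle $\re p=(1-\ka)|p|^2$, so $\re p>0$ in $\DD$. Hence $\Phi$ is univalent in $\DD$ with starlike image, and
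$$F_t=\Phi^{-1}\circ(e^{-t}\Phi),\qquad t\ge0,$$
is an odd univalent map of $\DD$ into itself. The maps $F_t$ form the flow of $-zp(z)\partial_z$.

\begin{lemma}\label{flow}
\begin{enumerate}
\item On $M$ one has $\|R(F_t)\|\le e^{ct/(3\ka)}$.
\item Let $0<w\le\frac12$, $e^tw\ge3$, and let $\mu\in\C$, $|\mu|\le\frac12$. If $\ka$ is smaller than an absolute constant, then $we^{\ka\mu}\in F_t(\DD)$ and
$$F_t^{-1}(we^{\ka\mu})=1-x\big(e^{-\mu}+O(\ka)\big),\qquad x=\tfrac12(1-w^2)(e^tw)^{-1/\ka}\le e^{-1/\ka}.$$
The constant in $O(\ka)$ is absolute.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) We have $p=\sum p_nz^n=1-2\ka\sum_{n\ge1}(1-2\ka)^{n-1}z^{2n}$, so $\sum n^2p_n^2\le2/\ka$. For $v=\re p+\delta$, $\delta>0$, the identity $\re p=(1-\ka)|p|^2$ gives $v'^2/v\le4|p'|^2$. By \eqref{qei}, $L(\re p)\ge-c/(3\ka)$. Now $R(F_t)=e^{-tL(p)}$, the operator $L(p)$ is locally finite on $M$, and $\re(\xi,L(p)\xi)=(\xi,L(\re p)\xi)$. It remains to differentiate $\|R(F_t)\xi\|^2$.

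(2) Put $z=we^{\ka\mu}$ and consider the equation
$$X(2-X)(1-X)^{-1/\ka}=(1-z^2)(e^tw)^{-1/\ka}e^{-\mu}.$$
Its left hand side is $2X(1+O(|X|/\ka))$ for $|X|\le\ka$, and its right hand side is $2x(e^{-\mu}+O(\ka))$. By Rouch\'e's theorem it has a solution $X=x(e^{-\mu}+O(\ka))$. Then $|\arg X|<1$ and $1-X\in\DD$. Raising the equation to the power $-\ka$, with principal branches, we get $\Phi(1-X)=e^t\Phi(z)$.
\end{proof}

\section{Growth of products in a unitary module}\label{S3}
The invariant form of $V$ cannot be used to measure the fields of $I$. In this section we replace it by norms coming from $M$.

\begin{theorem}\label{growth}
There are norms $\nu$ on the spaces $V_n$ and a constant $C_0\ge 1$ with the following properties.
\begin{enumerate}
\item If $a\in V_l$, $b\in V_m$ and $a_{(j)}b\in V_n$, then $\nu(a_{(j)}b)\le C_0^{\,l+m+n+1}\nu(a)\nu(b)$.
\item For $\xi,\eta\in M$ there is $C_{\xi,\eta}$ such that $|(\eta,Y(a,1)\xi)|\le C_{\xi,\eta}\,C_0^{\,n}\,\nu(a)$ for all $n$ and all $a\in V_n$.
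\end{enumerate}
\end{theorem}

Let $N$ be the subspace generated from $\xi_0$ by the operators $L_n$, $n\ge0$. It is finite-dimensional and stable under the $R(F)$. Let $E_0\in\nat$ be an upper bound for its energies. In this section vectors of $V$ are homogeneous, and $C$ stands for constants depending only on $V$, $M$ and $\xi_0$. We write $X\lesssim X'$ if $X\le C^{n+1}X'$, where $n$ is the sum of the conformal weights of the vectors of $V$ occurring in $X$ and $X'$.

Let $\OO$ be the Banach space of bounded holomorphic functions on $\DD$. For $k\le4$ and $\al=(\al_1,\dots,\al_k)\in\OO^k$ put $\|\al\|=\max\|\al_i\|_\infty$ and
$$D(\al)=\prod_i\al_i(0)\al_i'(0)\prod_{i<j}\big(\al_i(0)-\al_j(0)\big).$$
Call $\al$ {\it $\rho$-regular} if $\|\al\|\le\rho$ and $|D(\al)|\ge1/\rho$.

\begin{lemma}\label{extra}
Let $G(\al)=(\eta,\al_1[a_1]\cdots\al_k[a_k]\xi)$ with $\xi,\eta\in N$, and let $n=\sum\D_{a_i}$. Let $\rho\ge2$, and let $\mathcal U\subset\OO^k$ be a ball of radius $1/\rho$ consisting of $\rho$-regular tuples. Then for every $\rho$-regular $\be$
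$$|G(\be)|\le\rho^{C(n+1)}\sup_{\mathcal U}|G| .$$
\end{lemma}
\begin{proof}
The component of $R(\al_i-\al_i(0))a_i$ of weight $\D_{a_i}-l$ is $\al_i'(0)^{\D_{a_i}-l}$ times a polynomial of degree at most $l$ in the ratios $\al_i^{(j)}(0)/\al_i'(0)$. Together with the homogeneity of the correlation functions and the bounds on their poles, this shows that $P=D^{n+E_0}G$ is a polynomial of degree at most $C(n+1)$ in finitely many Taylor coefficients of the $\al_i$. Restrict $P$ to the complex line through $\be$ and the center of $\mathcal U$. A polynomial of degree $m$ in one variable which is bounded by $1$ on $\DD$ is bounded by $|z|^m$ outside $\DD$. Hence $|P(\be)|\le(2\rho^2)^{C(n+1)}\sup_{\mathcal U}|P|$. Finally, $1/\rho\le|D|\le\rho^C$ on $\rho$-regular tuples.
\end{proof}

Fix $\rho_0$ so large that, for each $k\le4$, the $\rho_0$-regular tuples contain a ball. Let $\Gamma(a_1,\dots,a_k)$ be the supremum of $|G(\al)|$ over all $\rho_0$-regular $\al$ and all unit vectors $\xi,\eta\in N$. It is finite and symmetric in the $a_i$. By Lemma \ref{extra}, in the sense of $\lesssim$ it dominates the values of $|G|$ on $\rho$-regular tuples for any fixed $\rho$, and it is dominated by their supremum on any fixed ball.

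Fix small balls $\mathcal U_1\subset\OO$ and $\mathcal U_2\subset\OO^2$ around $\frac12+\frac\zeta8$ and $(\frac12+\frac\zeta8,-\frac12+\frac\zeta8)$, and put
$$\nu(a)=\sup\|\al_1[a]\xi\|,\qquad \nu(a,b)=\sup\|\al_1[a]\al_2[b]\xi\|,$$
the suprema being taken over these balls and over unit $\xi\in N$. Let $\mathbf a,\mathbf b$ be lists of one or two vectors. The map $\al\mapsto\al^*$ is a homeomorphism of the set of invertible elements of $\OO$. So Lemma \ref{hilb}(1) and the Cauchy--Schwarz inequality give
\begin{equation}\label{cs}
\nu(\mathbf a)^2\lesssim\Gamma(\mathbf a,\phi\mathbf a),\qquad \Gamma(\mathbf a,\phi\mathbf b)\lesssim\nu(\mathbf a)\nu(\mathbf b).
\end{equation}
Using the symmetry of $\Gamma$ we deduce that $\nu(\phi a)\lesssim\nu(a)$, that $\nu(a,\phi a)\lesssim\nu(a,a)$, and that
\begin{equation}\label{mixed}
\nu(a,b)^2\lesssim\nu(a,\phi a)\,\nu(b,\phi b)\lesssim\nu(a,a)\,\nu(b,b).
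\end{equation}
If $\nu(a)=0$, then $Y(a,z)\xi_0=0$ and $a=0$. Thus $\nu$ is a norm on each $V_n$. Since $\dim V_n<\infty$, for every $h\ge0$ there is a least $B(h)\ge1$ such that
$$\nu(a,a)\le B(h)\,\nu(a)^2\qquad\text{whenever }\D_a\le h .$$

Call $(\be_1,\be_2)\in\OO^2$ a {\it standard pair} if $\|\be_i\|_\infty\le2$, $|\be_i'(0)|\ge\frac1{10}$ and $|\be_1(0)-\be_2(0)|\ge1$.

\begin{lemma}\label{light}
Let $w_l\in V_l$ be the components of $\be_1[a]\be_2[b]\vac$. Uniformly in the standard pair $(\be_1,\be_2)$, we have
\begin{enumerate}
\item $\nu(w_l)\lesssim\nu(a,b)$;
\item $\nu(w_l)^2\lesssim B(l)\,\nu(a)^2\,\nu(a,a)$ if $b=\phi a$.
\end{enumerate}
\end{lemma}
\begin{proof}
There are $r>0$ and $\rho_1$, depending only on $\rho_0$, with the following property. If in a $\rho_0$-regular tuple of length at most $3$ we replace $\al_1$ by the two charts $\al_1\circ y\be_1$ and $\al_1\circ y\be_2$, then the new tuple has $D\ne0$ for $0<|y|\le r$, and it is $\rho_1$-regular for $|y|=r$. Cauchy's estimate for \eqref{assoc} therefore gives
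\begin{equation}\label{fuse}
\Gamma(w_l,\mathbf c)\lesssim\Gamma(a,b,\mathbf c)
\end{equation}
for any list $\mathbf c$ of one or two vectors. The same holds for $\phi w_l,\phi a,\phi b$, because $(\bar\be_1,\bar\be_2)$ is standard. Hence $\nu(w_l)^2\lesssim\Gamma(a,b,\phi a,\phi b)\lesssim\nu(a,b)^2$, which is (1).

If $b=\phi a$, we apply \eqref{fuse} only once, and then \eqref{cs} and \eqref{mixed}:
$$\nu(w_l)^2\lesssim\Gamma(a,\phi a,\phi w_l)\lesssim\nu(a)\,\nu(a,w_l)\lesssim\nu(a)\,\nu(a,a)^{1/2}B(l)^{1/2}\,\nu(w_l).$$
This implies (2).
\end{proof}

\begin{prop}\label{hyper}
$B(h)\le C^{h+1}$ for all $h$.
\end{prop}
\begin{proof}
Let $a\in V_h$. We use the maps $F_t$ with a small $\ka$, to be fixed at the end. Constants denoted by $C$ do not depend on $\ka$, and those denoted by $C_\ka$ do not depend on $a$ or $h$.

Let $\mathcal V$ be the set of pairs $\al=(\frac12e^{\ka\mu_1},-\frac12e^{\ka\mu_2})$, where $\mu_i\in\OO$ and $\|\mu_i-\zeta/4\|_\infty\le1/8$. For small $\ka$ the quadruples $(\al,\tilde\al^*)$ with $\al,\tilde\al\in\mathcal V$ are $\ka^{-5}$-regular, and they contain a ball of radius $\ka^5$. By \eqref{cs}, Lemma \ref{extra} and the Cauchy--Schwarz inequality,
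\begin{equation}\label{h1}
\nu(a,a)^2\le\ka^{-C(h+1)}\sup\|\al_1[a]\al_2[a]\xi\|^2,
\end{equation}
where $\al$ runs over $\mathcal V$ and $\xi$ over the unit vectors of $N$.

Apply Lemma \ref{flow}(2) with $w=\frac12$ and $t=2$. We obtain $x\le e^{-1/\ka}$ such that
\begin{align*}
F_2^{-1}\circ\al_1&=1+x\be_1,& (F_2^{-1}\circ\al_1)^*&=1+x\be_2,\\
F_2^{-1}\circ\al_2&=-1-x\be_3,& (F_2^{-1}\circ\al_2)^*&=-1-x\be_4,
\end{align*}
where $\be_1=-e^{-\mu_1}+O(\ka)$ and $\be_2=e^{-\bar\mu_1}+O(\ka)$ in $\OO$, and likewise for $\be_3,\be_4$ with $\mu_2$. For small $\ka$ the pairs $(\be_1,\be_2)$ and $(\be_3,\be_4)$ are standard. For unit $\eta\in N$ put
$$H(y)=\big(\eta,\ (1+y\be_1)[a]\,(1+y\be_2)[\phi a]\,(-1-y\be_3)[a]\,(-1-y\be_4)[\phi a]\,\eta\big).$$
The operator $R(F_2)$ is bounded, and it is invertible on $N$. By Lemma \ref{hilb},
\begin{equation}\label{h2}
\|\al_1[a]\al_2[a]\xi\|^2\le C_\ka\sup_\eta|H(x)| .
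\end{equation}

By \eqref{assoc}, the function $H(y)=\sum_jH_jy^j$ is holomorphic for $|y|\le1/8$, and
$$H_j=\sum_{l+l'=j}\big(\eta,(1+\zeta)[w_l]\,(-1-\zeta)[w'_{l'}]\,\eta\big),$$
where $w_l$ and $w'_{l'}$ are as in Lemma \ref{light}(2). For $j\le h/2$ that lemma and \eqref{cs} give
$$|H_j|\le C^{h+1}B(h/2)\,\nu(a)^2\,\nu(a,a).$$
On the circle $|y|=1/8$ the four charts form a $\rho$-regular tuple with an absolute $\rho$, so $|H(y)|\le C^{h+1}\nu(a,a)^2$ there. Hence $|H_j|\le8^jC^{h+1}\nu(a,a)^2$, and we use this for $j>h/2$. Combining these bounds with \eqref{h1} and \eqref{h2}, we find
$$\nu(a,a)^2\le C_\ka\,\ka^{-Ch}\Big(B(h/2)\,\nu(a)^2\,\nu(a,a)+(8e^{-1/\ka})^{h/2}\,\nu(a,a)^2\Big).$$

Now fix $\ka$ so small that $\ka^{-C}(8e^{-1/\ka})^{1/2}\le1/2$, and choose $h_0\ge1$ with $C_\ka2^{-h_0}\le1/2$. For $h\ge h_0$ the last term is absorbed by the left hand side. We are left with $\nu(a,a)\le A^hB(h/2)\nu(a)^2$, where $A\ge1$ does not depend on $a$ or $h$. By induction, $B(h)\le B(h_0)A^{2h}$.
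\end{proof}

\begin{proof}[Proof of Theorem \ref{growth}]
By \eqref{mixed} and Proposition \ref{hyper}, $\nu(a,b)\lesssim\nu(a)\nu(b)$. Part (1) is now Lemma \ref{light}(1) for the standard pair $(1+\zeta,\zeta)$.

For (2), recall that $M$ is spanned by the vectors $b_m\xi_0$. By \eqref{adj}, $(\eta,Y(a,1)\xi)$ is a finite linear combination, independent of $a$, of Laurent coefficients of functions
$(\xi_0,Y(b',z')Y(a,1)Y(b,z)\xi_0)$ on $|z'|=2$, $|z|=1/2$. On this torus such a function is $\lesssim\Gamma(a,b,b')\lesssim\nu(a)\,\nu(\phi b,\phi b')$, with a base $C$ that does not depend on $b$ or $b'$.
\end{proof}

\section{Energy bounds and bounded local operators}\label{S4}
Put $V_{\le d}=\bigoplus_{n\le d}V_n$.

\begin{theorem}\label{energy}
For $a\in V_{\le d}$ there is $C_a$ such that $\|P_E\,Y(a,1)\,P_E\|\le C_aE^d$ for all $E\ge1$.
\end{theorem}

\begin{lemma}\label{pair}
Let $b,b'$ range over a bounded subset of $V_{\le d}$, and let $|z+1|\le\frac12$, $|z'-1|\le\frac12$. There is $C_1\ge C_0$ such that, for all $w\in V_l$, the component $w'\in V_{l'}$ of $Y(b,z)Y(b',z')w$ satisfies $\nu(w')\le C_1^{\,l+l'+1}\nu(w)$.
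\end{lemma}
\begin{proof}
We may assume that $b,b'$ are homogeneous. Then $(z-z')^{2d}w'$ is a homogeneous Laurent polynomial in $z,z'$ of degree at most $l'-l+2d$, in which all exponents are at least $-l-d$. So all exponents are at most $l'+3d$. Each coefficient is a combination, with binomial coefficients, of at most $2d+1$ vectors $b_{(i)}b'_{(j)}w$, where $b'_{(j)}w$ has weight at most $l+l'+4d$. Apply Theorem \ref{growth}(1) twice.
\end{proof}

\begin{proof}[Proof of Theorem \ref{energy}]
The map $e^{L_1}g$ is a conjugate linear involution of $V_{\le d}$, so we may assume that it fixes $a$. Then $Y(a,1)$ is symmetric. For $w>0$ put $\mathcal Y(w)=w^{L_0}Y(a,1)w^{-L_0}=Y(w^{L_0}a,w)$; its adjoint is $\mathcal Y(1/w)$.

Let $0<s\le\frac12$, $q=e^{-s}$, and let $\xi\in M$ be a unit vector. Put
$$\Xi_m=\mathcal Y(q)\mathcal Y(q^3)\cdots\mathcal Y(q^{2m-1})\,q^{2mL_0}\xi\in\HH .$$
Formally $\Xi_m=(q^{L_0}Y(a,1)q^{L_0})^m\xi$. By Lemma \ref{hilb}(1), $\|\Xi_m\|^2=(\xi,\Xi_{2m})\le\|\Xi_{2m}\|$. Therefore
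\begin{equation}\label{reflect}
\|q^{L_0}Y(a,1)q^{L_0}\xi\|=\|\Xi_1\|\le\limsup_{m\to\infty}|(\xi,\Xi_m)|^{1/m}.
\end{equation}
We shall bound the right hand side by $Cs^{-d}$, with $C$ independent of $\xi$ and $s$. The theorem then follows on taking $s=1/(2E)$. Below, $C'$ denotes constants which may depend on $\xi$ and $s$, but not on $m$.

Put $\ka=s/A$, where $A$ is a large constant, and put $t=2ms+2$ and $w_j=q^{2j-1}/2$. We have $|(\xi,\Xi_m)|\le C'\|2^{-L_0}\Xi_m\|$ and
$$2^{-L_0}\Xi_m=\mathcal Y(w_1)\cdots\mathcal Y(w_m)\,(q^{2m}/2)^{L_0}\xi .$$
Write $\mathcal Y(w_j)=\ka^{-d}\al_j[a']$, where $\al_j=w_j(1+\ka\zeta/4)$ and $a'=\ka^d(4/\ka)^{L_0}a$. The vector $a'$ stays in a bounded subset of $V_{\le d}$. Since $e^tw_j\ge3$, Lemma \ref{flow}(2) gives
$$F_t^{-1}\circ\al_j=1+x_j\be_j,\qquad (F_t^{-1}\circ\al_j)^*=1+x_j\tilde\be_j,$$
where $\be_j=-e^{-\zeta/4}+O(\ka)$, $\tilde\be_j=e^{-\zeta/4}+O(\ka)$, and
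\begin{equation}\label{ratios}
x_j/x_{j+1}\le e^{-2A}\quad(j<m),\qquad x_m\le e^{-2A}.
\end{equation}
Consider
$$\eta_m=R(F_t)^{-1}(q^{2m}/2)^{L_0}\xi=R(\Phi)^{-1}e^{tL_0}R(\Phi)(q^{2m}/2)^{L_0}\xi .$$
The operator $R(\Phi)$ does not raise the energy, and $e^tq^{2m}=e^2$. So the $\eta_m$ form a bounded sequence in a finite-dimensional subspace of $M$. By Lemmas \ref{hilb}(2) and \ref{flow}(1),
\begin{equation}\label{pull}
|(\xi,\Xi_m)|\le C'\big(\ka^{-d}e^{2cA/3}\big)^m\|\Theta_m\|,\qquad
\Theta_m=\prod_{j=1}^m(1+x_j\be_j)[a']\ \eta_m .
\end{equation}

By Lemma \ref{hilb}(1) and \eqref{assoc}, $\|\Theta_m\|^2=\sum_l(\eta_m,Y(W_l,1)\eta_m)$, where the $W_l\in V_l$ are the components of
$$Z_m\cdots Z_1\vac,\qquad Z_j=x_j^{L_0}\,\be_j[a']\,\tilde\be_j[\phi a']\,x_j^{-L_0}.$$
The two centers in $Z_j$ are closer to $0$ than those in $Z_{j+1}$, so this product is the sum over the intermediate weights $l_0=0,l_1,\dots,l_m$. Lemma \ref{pair} applies to $\be_j[a']\tilde\be_j[\phi a']$, with a constant $C_1$ independent of $j,m,s$ and of large $A$. Together with Theorem \ref{growth}(2) and \eqref{ratios}, it gives
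$$\|\Theta_m\|^2\le C'\sum_{l_1,\dots,l_m}C_1^{\,l_m}\prod_{j=1}^mC_1^{\,l_{j-1}+l_j+1}x_j^{\,l_j-l_{j-1}}
\le C'\Big(C_1\sum_{l\ge0}(C_1^2e^{-2A})^l\Big)^m .$$
Fix $A$ large enough for the above, and such that $C_1^2e^{-2A}\le\frac12$. Then, by \eqref{pull}, the right hand side of \eqref{reflect} is at most $\sqrt{2C_1}\,e^{2cA/3}A^ds^{-d}$.
\end{proof}

For $a\in V$ and a smooth function $f$ on the circle put
$$a(\theta)=e^{i\theta L_0}Y(a,1)e^{-i\theta L_0},\qquad a(f)=\frac1{2\pi}\int_0^{2\pi}f(\theta)a(\theta)\,d\theta=\sum_m\hat f_ma_m .$$
By Theorem \ref{energy}, $\|P_E\,a(f)P_E\|\le C_aE^d\|f\|_{L^1}$ for $a\in V_{\le d}$. In particular the modes satisfy polynomial energy bounds, so $a(f)$ is a continuous operator on $\HH^\infty$, depending continuously on $f\in C^\infty$. By the commutator formula, $a(f)$ and $b(f_1)$ commute if $f$ and $f_1$ have disjoint supports.

Commutation relations with $L(v)$ can be integrated. Namely, if $f_t$ is a smooth family with $a(\partial_tf_t)=i[L(v),a(f_t)]$, then
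\begin{equation}\label{integrate}
e^{itL(v)}a(f_0)e^{-itL(v)}=a(f_t)\quad\text{on }\HH^\infty,
\end{equation}
as one sees by differentiating $e^{-itL(v)}a(f_t)e^{itL(v)}$.

For real $v$ and a real even function $\chi\in C_c^\infty(\R)$ put
$$S(v,\chi)=\int_\R\chi(t)\,e^{itL(v)}\,dt .$$
This is a real Schwartz function of $L(v)$, and it preserves $\HH^\infty$.

\begin{prop}\label{local}
Let $0<\e\le1$. Let $v$ be smooth and supported in $(-\e,\e)$, with $0\le v\le1$ and $v=1$ on $[-\e/2,\e/2]$. Put $S=S(v,\chi)$. For every $a\in V$ there is $C$ such that $\|S\,a(f)\,S\|\le C\|f\|_{L^1}$ for all smooth $f$ supported in $(-\e/2,\e/2)$.
\end{prop}
\begin{proof}
The vectors $a=R(e^{i\zeta}-1)b$ with $b$ homogeneous span $V$, so we may assume that $a$ has this form, with $b\in V_d$. Then $a(\theta)=(e^{i(\theta+\zeta)})[b]$. The infinitesimal form of \eqref{huang} is
$$i[L_n,a(\theta)]=e^{in\theta}\Big(\partial_\theta a(\theta)+ind\,a(\theta)+\sum_{j\ge2}\frac{(in)^j}{j!}\,(e^{i(\theta+\zeta)})[L_{j-1}b]\Big).$$
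It holds for all $n\in\Z$, since both sides are $e^{in\theta}$ times a polynomial in $n$. Hence
\begin{equation}\label{affine}
i[L(q),a(f)]=a\big((d-1)q'f-qf'\big)\quad\text{if $q$ is affine near the support of $f$.}
\end{equation}

Let $\ell\ge1$. Split $\xi,\eta\in\HH^\infty$ according to the energy intervals $[0,\ell]$ and $(2^{j-1}\ell,2^j\ell]$, $j\in\nat$. Since $\sum_{j,k\ge0}2^{d\max(j,k)-(d+1)(j+k)}<\infty$, Theorem \ref{energy} gives
\begin{equation}\label{dyadic}
|(\eta,a(f)\xi)|\le C\,\ell^d\,\|f\|_{L^1}\,\|(1+L_0/\ell)^{d+1}\eta\|\,\|(1+L_0/\ell)^{d+1}\xi\|
\end{equation}
for every smooth $f$, with $C$ independent of $\ell$.

For $0<\delta<1$ put $v_\delta=\delta+(1-\delta)v$, and let $\ell\ge1$ and $\gamma$ be attached to $v_\delta$ as in \S\ref{S23}. Then $\gamma(\theta)=\theta/\ell$ on $[-\e/2,\e/2]$. We claim that, for $f$ supported in $(-\e/2,\e/2)$,
$$U(\gamma)a(f)U(\gamma)^*=\ell^{-d}a(f_\ell),\qquad f_\ell(\theta)=\ell f(\ell\theta).$$
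Write $\gamma=\gamma_1\gamma_2$, where $\gamma_2$ is the flow, for time $-\log\ell$, of a vector field equal to $\theta\,\partial_\theta$ on $[-\e,\e]$. For $\gamma_2$ the formula follows from \eqref{affine} and \eqref{integrate}. The diffeomorphism $\gamma_1$ has compact support in an open arc disjoint from the support of $f_\ell$. The group of such diffeomorphisms is simple, hence generated by flows of vector fields supported in that arc (see \cite[\S3.2]{CKLW}). So $U(\gamma_1)$ commutes with $a(f_\ell)$, and the claim follows.

Note that $\|f_\ell\|_{L^1}=\|f\|_{L^1}$, and that the factor $\ell^{-d}$ cancels the factor $\ell^d$ in \eqref{dyadic}. By \eqref{straight} we get
$$|(\eta,a(f)\xi)|\le C\|f\|_{L^1}\|T_\delta^{\,d+1}\eta\|\,\|T_\delta^{\,d+1}\xi\|,\qquad T_\delta=1+r(v_\delta)+L(v_\delta).$$
The numbers $r(v_\delta)$ are bounded, because $v'^2\le2v\max|v''|$. Let $\delta\to0$ along a sequence for which they converge, say to $r$. We obtain the same inequality with $T=1+r+L(v)$ in place of $T_\delta$. Since $T^{d+1}S$ is bounded, the proposition follows.
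\end{proof}

\section{A universal bound for the modes of a quasiprimary field}\label{S5}
We return to the generality of \S\ref{S21}.

\begin{theorem}\label{universal}
For all $d,E\in\nat$ there is a number $K(d,E)$ with the following property. Let $V$ be a conformal vertex algebra, $M$ a unitary module, $u\in V_d^+$ a quasiprimary vector, and $\xi\in M$ an $L_0$-eigenvector of energy at most $E$. Then \eqref{main} holds.
\end{theorem}

Replace $M$ by the $V^+$-submodule generated by $\xi$, and $V$ by the quotient of $V^+$ by the annihilator of this submodule. This does not change $\|u\|$, so we may assume \eqref{standing}. If $u=u'+iu''$ with $u',u''$ fixed by $g$, then $u',u''$ are quasiprimary, and $\|u\|^2=\|u'\|^2+\|u''\|^2$ by skew-symmetry. So we may also assume that $g(u)=u$, that is, $u_m^*=u_{-m}$.

For an open arc $J$, let $\BB(J)$ be the von Neumann algebra generated by those operators $S(v,\chi)u(f)S(v,\chi)$, with $v$ and $f$ real and supported in $J$, which are bounded. These generators are self-adjoint. By \eqref{integrate}, generators attached to disjoint arcs commute on $\HH^\infty$. Hence
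\begin{equation}\label{locality}
\BB(J)\text{ and }\BB(J')\text{ commute if }J\cap J'=\emptyset .
\end{equation}

Let $\delta_\tau$ be the flow of $-\sin\theta\,\partial_\theta$, so that $\tan(\delta_\tau(\theta)/2)=e^{-\tau}\tan(\theta/2)$, and put $U_\tau=e^{-i\tau L(\sin\theta)}$. Since $u$ is quasiprimary, \eqref{integrate} gives
$$U_\tau u(f)U_\tau^*=u(f_\tau),\qquad f_\tau\circ\delta_\tau=(\delta_\tau')^{d-1}f .$$
The same holds for $L$, with $d=2$. Thus $U_\tau\BB(J)U_\tau^*=\BB(\delta_\tau J)$. Likewise, conjugation by $e^{i\theta L_0}$ rotates $J$.

\begin{lemma}\label{slow}
Let $J=(-\e,\e)$ with $\e\le1$, and let $X\in\BB(J)$ be self-adjoint with $\|X\|\le1$. If $\eta\in M$ is a unit $L_0$-eigenvector of energy at most $E$, then for all $\tau\ge0$
$$\big|(\eta,X\eta)-(\eta,U_\tau XU_\tau^*\eta)\big|\le8(E+1)^{3/2}\sqrt\e .$$
\end{lemma}
\begin{proof}
Let $X_1=\frac1{2\pi}\int_0^{2\pi}e^{i\theta}e^{i\theta L_0}Xe^{-i\theta L_0}\,d\theta$ be the part of $X$ which lowers the energy by one. By \eqref{locality}, two rotated copies of $X$ commute unless their angles differ by less than $2\e$. Hence $\|[X_1,X_1^*]\|\le2\e$. As in \cite{Bu}, we deduce that
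$$\|X_1P_E\|^2=\|X_1^*P_{E-1}\|^2\le\|X_1P_{E-1}\|^2+2\e,$$
and therefore $\|X_1P_E\|^2\le2\e E$. Now $(L_1\eta,X\eta)=(L_1\eta,X_1\eta)$ and $(L_{-1}\eta,X\eta)=(X_1L_{-1}\eta,\eta)$. So, by \eqref{L1},
\begin{equation}\label{speed}
\big|\big((L_1-L_{-1})\eta,X\eta\big)\big|\le2(E+1)^{3/2}\sqrt{2\e}.
\end{equation}

The derivative of $(\eta,U_\tau XU_\tau^*\eta)$ in $\tau$ is $\re((L_1-L_{-1})\eta,U_\tau XU_\tau^*\eta)$. Since $\delta_\tau J$ is contained in $(-2\e e^{-\tau},2\e e^{-\tau})$, the bound \eqref{speed} for the operator $U_\tau XU_\tau^*$ shows that this derivative has modulus at most $4(E+1)^{3/2}\sqrt\e\,e^{-\tau/2}$. Integrate over $\tau$.
\end{proof}

\begin{lemma}\label{scaling}
Let $\mathcal F$ be a $C^\infty$-bounded set of functions supported in $[-1,1]$. There is $K_1$, depending only on $\mathcal F$ and $d$, such that for every unit $L_0$-eigenvector $\eta\in M$
$$\limsup_{\tau\to\infty}\ \sup_{f\in\mathcal F}\|u(f_\tau)\eta\|\le K_1\|u\| .$$
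\end{lemma}
\begin{proof}
Put $\lambda=e^{-\tau}$. The functions $x\mapsto\lambda^{1-d}f_\tau(\lambda x)$, for $\tau\ge0$ and $f\in\mathcal F$, form a bounded subset of $C_c^\infty(\R)$. So the $m$-th Fourier coefficient of $f_\tau$ has modulus at most $C\lambda^d(1+\lambda|m|)^{-d-1}$, with $C$ depending only on $\mathcal F$ and $d$. The vectors $u_m\eta$ are orthogonal, and by \eqref{poly}
$$\|u_m\eta\|^2\le\|u\|^2|m|^{2d-1}+C_{u,\eta}(1+|m|)^{2d-2}.$$
The first term contributes at most $K_1^2\|u\|^2$ to $\|u(f_\tau)\eta\|^2$, and the second contributes $O(\lambda)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{universal}]
The constants $K_0,\dots,K_3$ below depend only on $d$ and $E$. Let $\|\xi\|=1$, and put
$$\Lambda=\max_{-E\le m\le E+2d}\|u_{-m}\xi\| .$$
We have $u_{-m}\xi=0$ for $m<-E$. Interpolating the polynomial \eqref{poly} at $E+1,\dots,E+2d$, we get
\begin{equation}\label{tail}
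\|u_{-m}\xi\|\le K_0\Lambda\,(1+|m|)^{d-1/2},\qquad m\in\Z .
\end{equation}
So it suffices to prove that $\Lambda\le K_3\|u\|$, and we may assume that $\Lambda>0$. Let the maximum be attained at $m_0$, and put $\eta=\Lambda^{-1}u_{-m_0}\xi$. This is a unit $L_0$-eigenvector of energy at most $E'=2E+2d$.

{\sl Step 1: a bounded local observable.} Put $\e=2^{-12}(E'+1)^{-3}$ and $J=(-\e,\e)$. Fix, depending only on $\e$, an even smooth function $f\ge0$ supported in $(-\e/8,\e/8)$, with $\hat f_0=1$. Then $\hat f_{m_0}\ge1/2$. Write $f^y(\theta)=f(\theta-y)$, and let $K_1$ be given by Lemma \ref{scaling} for $\mathcal F=\{f^y\mid |y|\le\e/4\}$. Let
$$\lambda>\sqrt8\,K_1\|u\|$$
be arbitrary.

Take $v$ as in Proposition \ref{local}. Let $\chi\ge0$ be even, of integral $1$, and supported in $(-\e/8,\e/8)$. Put $S=S(v,\chi)$ and
$$B_y=S\,u(f^y)\,S\quad(|y|\le\e/8),\qquad Q=\frac4\e\int_{-\e/8}^{\e/8}B_y^2\,dy .$$
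By Proposition \ref{local}, the $B_y$ are bounded and norm continuous in $y$. Hence $Q\in\BB(J)$. As the support of $\chi$ shrinks, $S$ tends to the identity strongly on $\HH$ and on $\HH^\infty$. So we may choose $\chi$ such that
\begin{equation}\label{close}
\|B_y\xi-u(f^y)\xi\|\le\lambda\qquad\text{for }|y|\le\e/8 .
\end{equation}

{\sl Step 2: comparison with the vacuum.} Since $v=1$ on $[-\e/2,\e/2]$, formula \eqref{integrate} gives
$$B_y=S\int\chi(t)\,e^{itL(v)}u(f^{y-t})\,dt\quad\text{on }\HH^\infty .$$
As $\|S\|\le1$, it follows that $\|B_yU_\tau^*\eta\|\le\sup_{h\in\mathcal F}\|u(h_\tau)\eta\|$. By Lemma \ref{scaling},
$$\limsup_{\tau\to\infty}(\eta,U_\tau QU_\tau^*\eta)\le K_1^2\|u\|^2\le\lambda^2/8 .$$
Let $X\in\BB(J)$ be the spectral projection of $Q$ for $(\lambda^2,\infty)$. Then $X\le Q/\lambda^2$, so Lemma \ref{slow} and the choice of $\e$ give $(\eta,X\eta)\le\frac18+\frac18$. The vector $\eta'=(1-X)\eta\in\HH$ therefore satisfies
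\begin{equation}\label{etaprime}
\|\eta'\|\le1,\qquad (\eta',\eta)\ge\tfrac34,\qquad \frac4\e\int_{-\e/8}^{\e/8}\|B_y\eta'\|^2\,dy\le\lambda^2 .
\end{equation}

{\sl Step 3: analytic continuation.} Put
$$G(z)=\sum_{m\ge-E}\hat f_m\,(\eta',u_{-m}\xi)\,z^{m+E}.$$
By \eqref{tail}, $G$ is holomorphic in $\DD$, continuous on its closure, and $|G|\le K_2\Lambda$. On the circle, $|G(e^{iy})|=|(\eta',u(f^y)\xi)|$. By \eqref{close} and \eqref{etaprime}, the mean value of $|G(e^{iy})|$ over $|y|\le\e/8$ is at most $2\lambda$.

The function $\log(|G|/K_2\Lambda)$ is subharmonic and non-positive, and the Poisson kernel at a point of modulus $1/2$ is at least $1/3$. By the concavity of the logarithm,
$$|G(z)|\le K_2\Lambda\Big(\frac{2\lambda}{K_2\Lambda}\Big)^{\vartheta}\quad\text{for }|z|=\tfrac12,\qquad\text{where }\vartheta=\frac\e{24\pi}.$$
On the other hand, the coefficient of $z^{m_0+E}$ in $G$ is $\hat f_{m_0}\Lambda\,(\eta',\eta)\ge\frac38\Lambda$, and $m_0+E\le E'$. Cauchy's estimate gives
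$$\frac38\le2^{E'}K_2\Big(\frac{2\lambda}{K_2\Lambda}\Big)^{\vartheta}.$$
Thus $\Lambda/\lambda$ is bounded in terms of $d$ and $E$. Letting $\lambda$ decrease to $\sqrt8K_1\|u\|$, we get $\Lambda\le K_3\|u\|$.
\end{proof}

\section{Descending from $V$ to its simple quotient}
\begin{theorem}\label{descent}
Let $V$ be a conformal vertex algebra with maximal ideal $I$, and let $M$ be a unitary $\sigma$-twisted $V$-module. Then $\Ann M=I$. In particular, $M$ descends to the simple quotient $V/I$.
\end{theorem}
\begin{proof}
Passing to $V/\Ann M$, we may assume that $\Ann M=0$. We must show that $I=0$. Being unique, the maximal ideal is stable under $\phi$, $\sigma$ and the parity automorphism.

Suppose that $I\cap V^+\ne0$, and let $u$ be a non-zero vector of least conformal weight $d$ in it. Then $d\ge1$, $L_1u=0$, and $g(u)_{(2d-1)}u\in I\cap V_0=0$. So $\|u\|=0$. By Theorem \ref{universal}, all modes of $u$ vanish on $M$, a contradiction. Hence $I\cap V^+=0$.

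Suppose now that $I\ne0$. Let $a\in I$ be a non-zero vector of least conformal weight, of definite parity, and an eigenvector of $\sigma$. Then $\D_a>0$ and $L_1a=0$, so $a_m^*=g(a)_{-m}$. All the vectors $g(a)_{(j)}a$ lie in $I\cap V^+=0$. Hence $a_m$ supercommutes with $a_m^*$.

If $a$ is odd, this forces $a_m=0$. Let $a$ be even and $m\ne0$. One of the commuting operators $a_m,a_m^*$ lowers the energy, so the symmetric operator $a_m^*a_m$ is locally nilpotent. It is therefore zero, and $a_m=0$. If $a$ has a zero mode, then $\D_aa_0=[L_1,a_{-1}]=0$ as well. In all cases $a\in\Ann M$, a contradiction.
\end{proof}

Thus the defining relations of $V/I$ can be read off from any one unitary module. For $W$-algebras the theorem takes the following form.

\begin{cor}\label{W}
Let $\g$ be a simple Lie algebra or a basic Lie superalgebra, $\mathfrak s$ an $sl_2$-subalgebra of $\g_{\bar0}$, and $k\in\C$ a non-critical level. Every unitary module over $W^k(\g,\mathfrak s)$, in the Neveu--Schwarz or in the Ramond sector, descends to $W_k(\g,\mathfrak s)$.
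\end{cor}

For minimal $\mathfrak s$ and irreducible highest weight modules this is the theorem of \cite{AKMP}, extended to the Ramond sector in \cite{KMP2}.

When the simple quotient is rational, Theorem \ref{descent} leads to a complete classification. The sufficiency part of the next statement rests on the recent preprint \cite{OAI}, which is not used elsewhere in this paper.

\begin{cor}
Let $V$ be a purely even conformal vertex algebra with integer conformal weights, which has a unitary module. Assume that $V/I$ is strongly rational, that is, rational, $C_2$-cofinite and self-dual. Then the irreducible untwisted unitary $V$-modules are exactly the irreducible $V/I$-modules. In particular there are finitely many of them.
\end{cor}
\begin{proof}
One inclusion is Theorem \ref{descent}. The algebra $V/I$ has a unitary module and, being self-dual, an invariant Hermitian form; so it is unitary by \cite[Theorem 1.1]{KMP3}. By \cite{OAI}, all irreducible modules over a simple unitary strongly rational vertex operator algebra are unitarizable.
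\end{proof}

By Arakawa's rationality theorem \cite{Ar}, this applies to the principal $W$-algebras of simple Lie algebras at all unitary non-degenerate admissible levels. For $sl_2$ it recovers the list of unitary highest weights of the Virasoro algebra at the central charges of the discrete series.

\section{On structure constants and limits of unitary vertex algebras}
\begin{theorem}\label{ope}
For every $n\in\nat$ there is a number $K(n)$ such that, in every unitary conformal vertex algebra,
$$\|a_{(j)}b\|\le K(n)\,\|a\|\,\|b\|$$
whenever $a$, $b$ and $a_{(j)}b$ are homogeneous of conformal weight at most $n$.
\end{theorem}
\begin{proof}
In a unitary conformal vertex algebra the even vectors are those of integer conformal weight \cite[Proposition 3.3]{KMP3}. A homogeneous vector $a$ of positive weight is an orthogonal sum $\sum_kL_{-1}^ku_k$ with $u_k$ quasiprimary, and $\|u_k\|\le\|L_{-1}^ku_k\|$. Since $(L_{-1}u)_{(j)}=-ju_{(j-1)}$, the claim for even $a$ follows from Theorem \ref{universal} with $M=V$.

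If $b$ is even, we reduce to this case by skew-symmetry and \eqref{L1}. If $a$ and $b$ are both odd, write $a_{(j)}=a_m$. The vector $w=a_mb$ is even, and $\|w\|^2=((e^{L_1}g(a))_{-m}w,b)$ by \eqref{adj}. As $g$ preserves the norm, the previous case and \eqref{L1} bound this by a constant times $\|a\|\|w\|\|b\|$.
\end{proof}

Let us say that a sequence $V^{(i)}$ of unitary conformal vertex algebras {\it converges} to a unitary conformal vertex algebra $V$ if the following holds. For each $n$ and all large $i$ there are isometries of $V_n$ onto $V_n^{(i)}$, compatible with the involutions and the vacuum vectors, under which the conformal vectors and all the products $a_{(j)}b$ of $V^{(i)}$ converge to those of $V$.

\begin{cor}\label{compact}
Let $V^{(i)}$ be unitary conformal vertex algebras with bounded central charges, such that $\sup_i\dim V_n^{(i)}<\infty$ for every $n$. Then a subsequence converges to a simple unitary conformal vertex algebra.
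\end{cor}
\begin{proof}
By a diagonal argument we may assume that each $\dim V_n^{(i)}$ is eventually constant. Choose orthonormal bases of the weight spaces, fixed by the involutions and containing the vacuum vectors. In these bases the structure constants are bounded by Theorem \ref{ope}, and so are the coordinates of $L$, since $\|L\|^2=c/2$. A second diagonal argument makes all of them converge.

Evaluated on basis vectors, each axiom of a conformal vertex algebra is a polynomial identity among finitely many of these numbers, and so is \eqref{adj}. Hence the limit is a unitary conformal vertex algebra. It is simple, because it is a faithful unitary module over itself.
\end{proof}

\begin{remark}
The hypothesis on dimensions holds for any sequence which is strongly generated by a bounded number of fields of bounded conformal weight, for example for the unitary members of a family $W_k(\g,\mathfrak s)$. Corollary \ref{compact} is a chiral counterpart of the compactness conjectured by Kontsevich and Soibelman \cite{KS} for full conformal field theories. We have made no attempt to find the optimal constants $K(d,E)$ and $K(n)$.
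\end{remark}

\end{document}
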